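# Proper models of families of complex tori

Claude

*Autonomous unpublished manuscript*

## Contents

§0. Introduction
§1. Situation
§2. Main theorem
§3. Nodal families
§4. Limit periods of a nodal family
§5. Proof of necessity
§6. Construction of a fan
§7. Construction of a proper model
§8. Case of a one-dimensional base
§9. Case of intermediate Jacobians
§10. Examples
§11. Relationship with other works

## §0. Introduction

Let $\Delta$ be the unit disc, let $\Delta^*=\Delta\setminus\{0\}$, and let $J\to\Delta^*$ be a holomorphic family of compact complex tori. We ask whether $J$ can be completed to a proper morphism $X\to\Delta$ of complex spaces.

For polarized abelian varieties this is always possible, by the monodromy theorem and Mumford's construction [Mum72]. Many natural families have no positive polarization. Examples are the intermediate Jacobians of Griffiths, the Albanese tori of non-projective Kähler manifolds, and the tori in the recent complex structures on $S^6$ (see [Eng26]). For such families some sufficient conditions are known. In particular, Saito [Sai96] completed a family of intermediate Jacobians under the condition of Clemens [Cle83]:

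**(C)** $N^2=0$, and $\operatorname{gr}^W_0$ of the limit mixed Hodge structure has type $(0,0)$.

Without (C), the extensions constructed so far fail to be Hausdorff, or proper, or complex spaces. This does not exclude other completions. The difficulty is that $X$ need not be bimeromorphic to a Kähler space, so the usual theory of limit Hodge structures does not apply to it.

In this article we give a necessary and sufficient condition for a completion to exist, over a base of any dimension and with no hypothesis on $X$ (§2). It has the following consequences.

- Over a curve, $J$ can be completed if and only if its periods have a limit mixed Hodge structure of the same shape as for abelian varieties (§8).
- A family of intermediate Jacobians can be completed if and only if (C) holds along every boundary divisor (§9).
- The Albanese tori of any proper morphism with Kähler general fibres can be completed (§2). This was known for weakly Kähler morphisms ([Fuj83], [Cam85]).
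- Over a surface, $J$ may have a completion while its dual has none (§10).

For necessity, the maximum principle on the special fibre replaces the Hodge–Riemann relations (§§3–5). For sufficiency, we construct a monodromy-invariant fan whose support is in general not convex, and divide its toric variety by a non-algebraic action of $\mathbf C^k\times\mathbf Z^r$ (§§6–7).

## §1. Situation

**1.1.** Let $S$ be a complex manifold, and let $S^*$ be the complement of a nowhere dense closed analytic subset. Let $H=(H_{\mathbf Z},F)$ consist of a local system of free $\mathbf Z$-modules of rank $2g$ on $S^*$ and a holomorphic subbundle $F\subset H_{\mathcal O}$ with $F\oplus\overline F=H_{\mathbf C}$ at every point. Put
$$J(H)=H_{\mathcal O}/(F+H_{\mathbf Z}).$$
Every family of complex tori with origin has this form.

If $f$ is a proper smooth morphism with connected Kähler fibres, let $H_1(f)$ be the first homology of the fibres modulo torsion, with $F$ the annihilator of the holomorphic 1-forms. Then $J(H_1(f))$ is the family of Albanese tori, and its dual is the family of Picard tori.

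**Definition.** A *proper model* of $J(H)$ is a proper morphism $f:X\to S$, with $X$ reduced, having the following property. For some $U\subset S^*$ whose complement in $S$ is nowhere dense and analytic, $f^{-1}(U)$ is dense in $X$ and isomorphic to $J(H)|_U$ over $U$.

**1.2.** We fix a compact subset of $S$, and freely replace $S$ by a neighbourhood of it. Thus $S$ may be a compact manifold, or a germ.

A *modification* $(S',D)$ is a proper bimeromorphic morphism $S'\to S$ from a manifold, together with a simple normal crossing divisor $D=\bigcup D_i$ such that $S'\setminus D$ maps isomorphically onto an open subset of $S^*$. We may assume that $D$ has finitely many strata. Strata are taken to be connected.

**1.3.** Suppose that the monodromies $T_i$ around the $D_i$ are quasi-unipotent. Fix $d$ such that all $T_i^d$ are unipotent, and put $N_i=\log T_i^d$.

For $p\in D$, let $I=\{i\mid p\in D_i\}$ and let $s_i$ be a local equation of $D_i$. The *Kummer chart* at $p$ is obtained from a small polydisc by adjoining $t_i=s_i^{1/d}$. Put
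$$z_i=\frac{\log t_i}{2\pi\sqrt{-1}},\qquad y_i=\operatorname{Im}z_i,\qquad N(y)=\sum_{i\in I}y_iN_i,\qquad K=\bigcap_{i\in I}\operatorname{Ker}N_i .$$
Here and below, $\operatorname{Im}$ always means the imaginary part, and $y>0$ means that all $y_i>0$. In a flat frame,
$$\Psi(t)=e^{N(z)}F(z)$$
is a single-valued holomorphic map from the punctured chart to the Grassmannian of $H_{\mathbf C}$. The fibre of $J(H)$ at $t$ is $H_{\mathbf C}/(\Psi(t)+e^{N(z)}H_{\mathbf Z})$.

## §2. Main theorem

**Theorem 2.1.** *The family $J(H)$ has a proper model if and only if there is a modification $(S',D)$ on which $H$ satisfies the following (1)–(3).*

*(1) The $T_i$ are quasi-unipotent. At every $p\in D$ we have $N_iN_j=0$ for all $i,j\in I$, and $\Psi$ extends holomorphically to the whole Kummer chart.*

*(2) At every $p\in D$ we have $\Psi_p+K_{\mathbf C}=H_{\mathbf C}$ and $\Psi_p\cap K_{\mathbf R}=0$, and there is a constant $C$ such that*
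$$\sum_{i\in I}y_i\,|N_ih|\le C\operatorname{dist}\bigl(N(y)h,\,A_p\bigr)\qquad(y\in\mathbf R^I_{\ge0},\ h\in H_{\mathbf R}).$$

*(3) For every $i$, the local system $H_{\mathbf Q}/\operatorname{Ker}N_i$ has finite monodromy near $D_i$.*

The notation is as follows. The subspace $\Psi_p$ is the value of $\Psi$ at the point over $p$, and
$$A_p=\{\operatorname{Im}\alpha\mid\alpha\in\Psi_p\cap K_{\mathbf C}\}\subset K_{\mathbf R}.$$
The norm on $H_{\mathbf R}$ is arbitrary. A change of the $s_i$ multiplies $\Psi_p$ by some $e^{N(c)}$, which is the identity on $K_{\mathbf C}$, so (2) does not depend on the coordinates. In (3), the local system is defined on $V\setminus D$ for a neighbourhood $V$ of $D_i$, and we ask for finite monodromy for some such $V$.

**Definition.** If (1)–(3) hold, we say that $H$ is *of toric type* along $D$.

Theorem 2.1 follows from the next two statements.

**Theorem 2.2.** *Let $f:X\to S$ be a proper morphism which is smooth over $S^*$, with connected Kähler fibres there. Then $H_1(f)$ is of toric type on some modification.*

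**Theorem 2.3.** *If $H$ is of toric type on $(S',D)$, then $J(H)|_{S'\setminus D}$ extends to a normal complex space proper over $S'$.*

**Corollary 2.4.** *For every $f$ as in Theorem 2.2, the family of Albanese tori has a proper model.*

## §3. Nodal families

Let $f:X\to\Delta^m$ be proper, and smooth of relative dimension $n\ge1$ over $(\Delta^*)^m$. We replace $X$ by the closure of this smooth part. Put $Z=f^{-1}(0)$.

We call $f$ *nodal* if there is a closed analytic subset $Z'\subset Z$ of dimension $\le n-2$ such that, at each point of $Z\setminus Z'$, either $f$ is smooth or $f$ is locally the projection
$$\{xx'=t^l\}\times\Delta^{n-1}\to\Delta^m,\qquad l\in\mathbf N^m\setminus\{0\}.$$
Points of the second kind are called *nodes*.

**Lemma 3.1.** *For any $f$ as above, there is a finite rational simplicial subdivision of $\mathbf R^m_{\ge0}$ with the following property. Each maximal cone $\sigma$ is generated by the columns of an integer matrix $B$ such that the pullback of the smooth part of $f$ by*
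$$s_i=\prod_kt_k^{B_{ik}}$$
*extends to a nodal family over a small polydisc.*

*Proof.* This is a local form of the combinatorial argument in [AK00].

By resolution of singularities, we may assume that $X$ is smooth and that the inverse image of the boundary has simple normal crossings. At a point $x\in Z$ we have $s_i=u_i\prod_{j=1}^a x_j^{A_{ij}}$ with units $u_i$. The columns $A_j$ are nonzero vectors in $\mathbf N^m$, and only finitely many of them occur along $Z$.

Choose the subdivision so that every cone spanned by some of these vectors is a union of cones of the subdivision. Choose $B$ divisible by all nonzero $m\times m$ determinants formed from these vectors. Let $\widetilde X$ be the normalization of the closure, in $X\times\Delta^m$, of the pulled-back family. We describe $\widetilde X$ over $(x,0)$.

Suppose that $\sigma\not\subset A(\mathbf R^a_{\ge0})$. Then there is a nonzero $\chi\in\mathbf Z^m$ which is $\ge0$ on $\sigma$ and $\le0$ on $A(\mathbf R^a_{\ge0})$. The function $s^\chi$ is a nonconstant monomial in $t$, while $s^{-\chi}$ is holomorphic at $x$. Hence $\widetilde X$ has no point over $(x,0)$.

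Otherwise $A$ has rank $m$, and we can absorb the $u_i$ into the $x_j$. Then $\widetilde X$ is locally the product of a polydisc with copies of the affine toric variety of the cone
$$\mathcal C=\{(v,c)\in\mathbf R^a_{\ge0}\times\mathbf R^m_{\ge0}\mid Av=Bc\},$$
for the lattice induced by $\mathbf Z^{a+m}$.

The fibre $t=0$ is the union of the orbits of the faces which meet $\{c>0\}$. Such a face is determined by the support $P$ of $v$ at a point of its relative interior. By the choice of the subdivision, the $A_j$ with $j\in P$ span a cone containing $\sigma$. So $|P|\ge m$, the face has dimension $|P|$, and the corresponding stratum of the fibre has dimension $n+m-|P|$.

If $|P|=m$, the face maps isomorphically to $\mathbf R^m_{\ge0}$. It does so integrally, by the choice of $B$. Hence the morphism is smooth along the stratum.

If $|P|=m+1$, the fibres of the face over $c>0$ are bounded segments. Their endpoints lie on two faces of the preceding kind, so they are integral linear functions of $c$. The face is therefore integrally isomorphic to $\{(v_0,c)\mid c\ge0,\ 0\le v_0\le l(c)\}$, with $l$ integral, linear, and positive for $c>0$. This gives $xx'=t^l$.

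The remaining strata form the part of the fibre lying over the points where at least $m+2$ boundary components meet. Take this as $Z'$. ∎

## §4. Limit periods of a nodal family

At a node, the circle $|x|=\epsilon$ defines a class $\delta$ in the homology of the nearby fibres, called a *vanishing cycle*. The other branch gives $-\delta$.

**Proposition 4.1.** *Let $f$ be nodal, with connected Kähler fibres over $(\Delta^*)^m$, and let $H=H_1(f)$.*

*(a) The operators $N_i=T_i-1$ satisfy $N_iN_j=0$, and their images lie in the span of the vanishing cycles.*

*(b) The restriction of $\Psi$ to the diagonal $t_1=\dots=t_m$ extends over the origin, and its limit $\Psi_0$ satisfies condition (2) of Theorem 2.1.*

*Proof.* **Step 1. Cycles.** Let $Z^\circ\subset Z\setminus Z'$ be the locus where $f$ is smooth. A loop in $Z^\circ$ moves into all nearby fibres, and so defines a monodromy-invariant class. Let $V\subset H_{\mathbf R}$ be the span of these classes. It contains the vanishing cycles.

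A *circuit* is a cyclic sequence of nodes, with labelled branches, such that the $x'$-branch of each node and the $x$-branch of the next lie on the same irreducible component of $Z$. Join these branches by paths in $Z^\circ$, and cross the annulus at each node from $x=\epsilon$ to $x'=\epsilon$. This gives a loop $\gamma$ in the nearby fibres. If the $j$-th node has exponent $l_j$ and vanishing cycle $\delta_j$, then
$$(T_i-1)\gamma=\sum_j l_{j,i}\,\delta_j .\tag{4.1}$$

**Step 2. Forms.** Let $X'\to\Delta$ be the normalization of the closure of the family over the punctured diagonal. It agrees with the pullback of $X$ away from $Z'$. The direct image of the reflexive hull of $\Omega^1_{X'/\Delta}$ is coherent and torsion-free, hence free, of rank $g$. Let $\Omega$ be the $\mathbf C$-span of a basis. For small $t\ne0$, it restricts isomorphically to $H^0(X'_t,\Omega^1)$.

Each $\omega\in\Omega$ restricts to a closed holomorphic form on $Z^\circ$. This restriction is injective on $\Omega$: if it vanishes, then $\omega/t$ is again a section, by reflexivity. For $k\in V$ we write $\int_k\omega$ for the value of the period at $t=0$.

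Near a node, the reflexive hull is free on $dx/x$ and the differentials of the coordinates of $\Delta^{n-1}$. So on the $x$-branch of $Z$,
$$\omega=\frac{\rho}{2\pi\sqrt{-1}}\frac{dx}{x}+(\text{a closed holomorphic form}),\qquad \rho=\int_\delta\omega .$$
On the $x'$-branch the same holds with $-\rho$.

Let $R\subset\Omega$ be the real subspace of forms whose periods on $V$ are real. Then
$$\dim_{\mathbf R}R\ge 2g-\dim V.\tag{4.2}$$

**Step 3. The maximum principle.** We claim:

$(*)$ *For every nonzero $\omega\in R$ there is a circuit with $\int_{\delta_j}\omega>0$ at each of its nodes.*

Let $Y$ be an irreducible component of $Z$ on which $\omega\ne0$. The function $\varphi=\operatorname{Im}\int\omega$ is single-valued and pluriharmonic on $Y\cap Z^\circ$. On a branch at a node, it equals $-(\rho/2\pi)\log|x|$ plus a pluriharmonic function.

Suppose that $\rho\le0$ for all branches lying on $Y$. Then $\varphi$ is plurisubharmonic on the normalization of $Y$ outside a subset of codimension $\ge2$. On a normal space, such a function extends plurisubharmonically [GR56]. By compactness $\varphi$ is constant, which contradicts $\omega\neq0$ on $Y$.

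Hence some branch on $Y$ has $\rho>0$. The opposite branch has a nonzero residue, so $\omega\ne0$ on its component, and we can repeat the argument there. Since there are finitely many components, we obtain a circuit. This proves $(*)$.

**Step 4. Monodromy.** Let $V'$ be the span of $V$ and all circuits. By (4.1), each $N_i=T_i-1$ maps $V'$ to $V$ and kills $V$. For real $y>0$, consider the pairing
$$R\times V'/V\to\mathbf R,\qquad(\omega,h)\mapsto\int_{N(y)h}\omega .\tag{4.3}$$
By $(*)$ and (4.1), no nonzero $\omega$ is in its kernel. Comparing with (4.2), we find that $V'=H_{\mathbf R}$, that (4.2) is an equality, and that (4.3) is perfect. This proves (a), and shows that $V=K_{\mathbf R}$.

**Step 5. The limit.** Put $N=\sum N_i$. On the annulus at a node, expand $\omega_t$ as
$$\Bigl(a_0(t)+\sum_{k>0}\bigl(a_k(t)x^k+a'_k(t)x'^k\bigr)\Bigr)\frac{dx}{x}.$$
Integrating, we see that $\int_{h-zNh}\omega_t$ is holomorphic at $t=0$ when $h$ is a circuit. The same is true for $h\in V$, hence for all $h$. We get a holomorphic family of linear maps $H_{\mathbf C}\to\Omega^\vee$ whose kernel at $t\ne0$ is $\Psi(t)$.

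By $(*)$, a form with zero periods on $K$ is zero. So at $t=0$ this map is already surjective on $K_{\mathbf C}$. Therefore $\Psi$ extends, and $\Psi_0+K_{\mathbf C}=H_{\mathbf C}$.

Since (4.2) is an equality, the map $\Omega\to\operatorname{Hom}(K_{\mathbf R},\mathbf R)$, $\omega\mapsto\operatorname{Im}\int\omega$, is surjective. Hence $\Psi_0\cap K_{\mathbf R}=0$.

Finally, a form in $R$ has real periods on $K_{\mathbf R}$ and zero periods on $\Psi_0\cap K_{\mathbf C}$. So its periods vanish on $A_0$.

**Step 6. The inequality.** Fix $i$. Let $y>0$ and $\chi\in\operatorname{Hom}(K_{\mathbf R},\mathbf R)$. Since (4.3) is perfect, there is a unique $\omega\in R$ with
$$\int_{N(y)h}\omega=\chi(y_iN_ih)\qquad\text{for all }h.\tag{4.4}$$
We claim that $|\omega|\le C|\chi|$, with $C$ independent of $y$.

If not, there is a sequence of triples $(y,\chi,\omega)$ satisfying (4.4), with $\chi\to0$ and $\omega\to\omega_\infty\ne0$. Take for $h$ a circuit given by $(*)$ for $\omega_\infty$, and put $l(y)=\sum_{j,k}l_{j,k}y_k>0$. The left side of (4.4) is eventually at least $c\,l(y)$ for a fixed $c>0$. The right side is $o(l(y))$. This is a contradiction.

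Since the periods of $\omega$ vanish on $A_0$, (4.4) now gives
$$|\chi(y_iN_ih)|\le C'|\chi|\operatorname{dist}(N(y)h,A_0).$$
This proves the inequality in (2) for $y>0$, and by continuity for $y\ge0$. ∎

## §5. Proof of necessity

We prove Theorem 2.2. Start with any modification $(S',D)$, and pull $f$ back to it.

**5.1. Extension of $\Psi$.** Apply Lemma 3.1 and Proposition 4.1 to discs transversal to $D$ at its smooth points. They show that the $T_i$ are quasi-unipotent, and that $\Psi$ extends along each such disc.

We use two theorems of Levi (see [Siu74]). First, let $W$ be a polydisc. A meromorphic function on $\Delta^*\times W$ extends meromorphically to $\Delta\times W$ if it does so on $\Delta^*\times\{w\}$ for all $w$ in a nonempty open set. Second, meromorphic functions extend across analytic subsets of codimension two. Applied to ratios of Plücker coordinates, they show that $\Psi$ is meromorphic on each Kummer chart.

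The closure of the graph of $\Psi$ is stable under the deck group of the chart. The normalized quotients by these groups are canonical, so they glue to a space proper and bimeromorphic over $S'$. Resolve it, so as to obtain a new modification.

A new Kummer chart, of the same order $d$, maps to an old one. By normality this map lifts to the closure of the graph. The new $\Psi$ differs from the pullback of the old one by a factor $e^{N(c)}$ with $c$ holomorphic. So $\Psi$ is now holomorphic on all Kummer charts, and it remains so after any further modification.

**5.2. Conditions (1) and (2).** Let $p\in D$. Apply Lemma 3.1 to the slice $\Delta^I$ through $p$ in the Kummer chart. Let $\sigma$ be a maximal cone, and let $\beta_k$ be the columns of $B$.

The nodal family attached to $\sigma$ has monodromy logarithms $N(\beta_k)$. These have the same span as the $N_i$, and the limit of $\Psi$ on the diagonal is $\Psi_p$. Proposition 4.1 therefore gives $N_iN_j=0$, the first two assertions of (2), and
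$$\sum_kc_k|N(\beta_k)h|\le C\operatorname{dist}(N(y)h,A_p)\qquad\Bigl(y=\sum_k c_k\beta_k,\ c_k\ge0\Bigr).$$
Since there are finitely many $\sigma$, we deduce
$$|N(y)h|\le C\operatorname{dist}(N(y)h,A_p)\quad\text{on all of }\mathbf R^I_{\ge0},\tag{5.1}$$
$$\sum_kc_k|N(\beta_k)h|\le C|N(y)h|\quad\text{on each }\sigma.\tag{5.2}$$

The inequality (5.2) involves only the monodromy, so it holds along the whole stratum of $p$. By the triangle inequality, it is inherited by every simplicial cone contained in $\sigma$.

Choose one point $p$ in each stratum. Cut the cone complex of $D$ by finitely many rational hyperplanes so as to refine all the resulting subdivisions, and then refine it to a regular subdivision [KKMS73]. On the corresponding toroidal modification, (5.2) holds on the full cone at every point. The inequality (5.1) also holds at every point, by the argument just given. Together they give (2).

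**5.3. Condition (3).** Resolve $X$ so that $f^{-1}(D)$ has simple normal crossings. Let $D_i'$ be a dense Zariski open subset of $D_i$, disjoint from the other components of $D$, over which all strata of $f^{-1}(D_i)$ are submersive.

Consider a point over $D_i'$ lying on exactly two components. Near it, a smooth fibre has the form $\{x_1^ax_2^b=s_i\}\times(\text{polydisc})$. This is a finite union of thickened annuli. Their core circles, taken with both orientations, give classes in $H_{\mathbf Z}$.

The locus of such points is a topological fibre bundle over $D_i'$, and its fibre has finitely many components. So these classes form a finite set which is locally constant near $D_i'$.

By the proof of Lemma 3.1 with $m=1$, this set contains the vanishing cycles of the nodal family over a transversal disc. By Proposition 4.1(a), its span contains $N_iH_{\mathbf Q}\simeq H_{\mathbf Q}/\operatorname{Ker}N_i$. Thus the monodromy is finite near $D'_i$. Removing a proper analytic subset from $D_i$ does not make the monodromy group smaller, so (3) follows. ∎

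## §6. Construction of a fan

In §§6–7, $H$ is of toric type along $D$. We need an elementary bound, known in the theory of weighted least squares (cf. [Stw89]).

**Lemma 6.1.** *For finitely many linear forms $\delta_e$ on a real vector space, there is $C$ such that*
$$\sum_ey_e|\delta_e(u)|\le C\Bigl|\sum_ey_e\delta_e(u)\,\delta_e\Bigr|\qquad\text{for all }y_e\ge0\text{ and all }u.$$

*Proof.* Otherwise there is a sequence of vectors $(y_e\delta_e(u))_e$ converging to some $w\neq0$ with $\sum w_e\delta_e=0$. Far out in the sequence, $w_e\delta_e(u)>0$ whenever $w_e\ne0$. Evaluating the relation at such a $u$ gives a contradiction. ∎

**6.2. Data.** By (3), we can choose near each $D_i$ a finite locally constant set $E_i$ of nonzero integral linear forms which spans the annihilator of $\operatorname{Ker}N_i$. We write its elements as $\delta_e$. Put
$$Q_i=\sum_{e\in E_i}\delta_e\otimes\delta_e,\qquad v_e=N_iQ_i^{-1}\delta_e\quad(e\in E_i),$$
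where $Q_i$ is inverted as a map from $H_{\mathbf Q}/\operatorname{Ker}N_i$ to its dual. Then $N_ih=\sum_{e\in E_i}\delta_e(h)v_e$.

At $p\in D$, put $L=H_{\mathbf R}/K_{\mathbf R}$ and $E=\bigsqcup_{i\in I}E_i$. Write $y_e=y_i$ for $e\in E_i$. For $y>0$, the map $Q(y)=\sum y_iQ_i:L\to L^\vee$ is positive definite. Put
$$\Lambda_y=N(y)Q(y)^{-1}:L^\vee\to K_{\mathbf R}.$$
There are constants $c,C>0$, independent of $y$, such that
$$|Q(y)^{-1}y_e\delta_e|\le C,\qquad|\Lambda_y|\le C,\qquad\operatorname{dist}(\Lambda_y\xi,A_p)\ge c|\xi|.\tag{6.1}$$
The first two bounds follow from Lemma 6.1 and the symmetry of $Q(y)$. The third follows from (2), because $|Q_ih|\le C|N_ih|$.

The image of $\Lambda_y$ may move with $y$. So we cannot use its graph as the support of a fan, and we approximate $\Lambda_y$ by a piecewise linear map instead.

**Proposition 6.3.** *Let $\mathcal P\subset D$ be a finite set meeting every stratum, and let $\varepsilon>0$. One can attach to every $p\in D$ a rational fan $\Sigma_p$ in $\mathbf R^I_{\ge0}\times K_{\mathbf R}$ and maps $\Phi_y:L^\vee\to K_{\mathbf R}$ for $y>0$, with the following properties.*

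*(a) For $h\in H_{\mathbf Z}$, we have $\Phi_y(\xi+Q(y)h)=\Phi_y(\xi)+N(y)h$, and $\Sigma_p$ is stable under $(y,w)\mapsto(y,w+N(y)h)$.*

*(b) For $p\in\mathcal P$, the map $\Phi_y-\Lambda_y$ is $\varepsilon$-Lipschitz for all $y>0$.*

*(c) A set of points $(y,w)$ with $y>0$ lies within bounded distance of a finite union of cones of $\Sigma_p$ if and only if, on this set, $w=\Phi_y(Q(y)u)+O(1)$ with $u$ bounded.*

*(d) The fans are invariant under monodromy and are locally constant along strata. If $q$ is near $p$ and has index set $I'\subset I$, then $\Sigma_q$ consists of the cones of $\Sigma_p$ lying over $\mathbf R^{I'}$. The only cone over $y=0$ is $\{0\}$.*

*Proof.* **Step 1. The fan of a shift.** Let $a\in(\mathbf R/\mathbf Z)^E$. Call $a$ *generic* if $\sum c_ea_e\notin\mathbf Z$ for every primitive integral relation $\sum c_e\delta_e=0$ of minimal support. In that case, for each $u\in L$, the forms $\delta_e$ with $\delta_e(u)-a_e\in\mathbf Z$ are linearly independent.

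For generic $a$, define a box in $\mathbf R^E$ by
$$\square(u)=\prod_e\Bigl(a_e+\bigl[\lceil\delta_e(u)-a_e\rceil-1,\ \lfloor\delta_e(u)-a_e\rfloor\bigr]\Bigr).$$
Its $e$-th factor is a unit interval if $\delta_e(u)-a_e\in\mathbf Z$, and a point otherwise. This factor is the subdifferential at $\delta_e(u)$ of a convex function $\theta_e$ of quadratic growth. Every $k\in\square(u)$ satisfies $|k_e-\delta_e(u)|\le1$. By the linear independence, every face of $\square(u)$ is of the form $\square(u')$.

Let $y>0$ and $\xi\in L^\vee$. Minimizing $\sum y_e\theta_e(\delta_e(u))-\xi(u)$, we find $u$ and $k\in\square(u)$ with
$$\xi=\sum_ey_ek_e\delta_e.\tag{6.2}$$
The vector $k$ is unique. Indeed, for a second solution $(u',k')$, the sum $\sum y_e(k_e-k'_e)\delta_e(u-u')$ vanishes and has nonnegative terms. So $k_e\ne k'_e$ forces $\delta_e(u)=\delta_e(u')\in a_e+\mathbf Z$. These $\delta_e$ are independent, and (6.2) gives $k=k'$.

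Put
$$\Phi^a_y(\xi)=\sum_ey_ek_ev_e.$$
If $y\ge0$ has support $I'$, make the same definition using $I'$ in place of $I$, for $\xi$ in the span of the corresponding $\delta_e$.

For $I'\subset I$ and a box $\square$, consider the polyhedral cone
$$\sigma(I',\square)=\Bigl\{\Bigl(y,\sum_e y_ek_e\delta_e\Bigr)\ \Big|\ y\in\mathbf R^{I'}_{\ge0},\ k\in\square\Bigr\}.$$
Its faces are cones of the same kind. By the uniqueness of $k$, distinct cones have disjoint relative interiors. So they form a fan $\Sigma^a$, whose support does not depend on $a$. The fan is rational if $a$ is rational, and $\Phi^a$ is linear on each cone.

Replacing $u$ by $u+h$ with $h\in H_{\mathbf Z}$ shows that $\Sigma^a$ is stable under $\xi\mapsto\xi+Q(y)h$, and that $\Phi^a$ satisfies the identity in (a).

By (6.1) and (6.2),
$$|u-Q(y)^{-1}\xi|\le C.\tag{6.3}$$
Consequently, for $y>0$, a set of points $(y,\xi)$ is covered by finitely many cones of $\Sigma^a$ if and only if $Q(y)^{-1}\xi$ is bounded on it.

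**Step 2. The average over all shifts.** Fix $y>0$. A top-dimensional cell of $\Phi_y^a$ corresponds to a subset $B\subset E$ which is a basis of $L^\vee$. On this cell the derivative of $\Phi^a_y$ is the linear map $M_B$ with $M_B\delta_e=v_e$ for $e\in B$.

Let $U_B(y,\xi)$ be the set of generic $a$ for which $\xi$ is interior to a cell of type $B$. For every real $u_0\in L$,
$$\Phi_y^{a+\delta(u_0)}(\xi+Q(y)u_0)=\Phi^a_y(\xi)+N(y)u_0 .$$
Hence the integral of $\Phi^a_y$ over $a\in(\mathbf R/\mathbf Z)^E$ is affine in $\xi$, with linear part $\Lambda_y$. Differentiating under the integral sign gives, for almost every $\xi$,
$$\Lambda_y=\sum_B\operatorname{vol}\bigl(U_B(y,\xi)\bigr)M_B.\tag{6.4}$$

We claim that, apart from non-generic shifts, $U_B(y,\xi)\subset[0,1)^E$ is a disjoint union of convex sets whose number is bounded independently of $y$ and $\xi$.

By periodicity we may assume that $Q(y)^{-1}\xi$ is bounded. By (6.3), the integers $n_e=\lfloor\delta_e(u)-a_e\rfloor$ are then bounded. Fix them. The equations $\delta_e(u)=a_e+n_e$ for $e\in B$ make $u$ an affine function of $a$. For $e\notin B$ we have $k_e=a_e+n_e$, and (6.2) then makes the remaining $k_e$ affine in $a$. The conditions on $a$ are
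$$n_e<\delta_e(u)-a_e<n_e+1\quad(e\notin B),\qquad n_e-1<k_e-a_e<n_e\quad(e\in B).$$
They define a convex set. This proves the claim.

**Step 3. A finite average.** Let $\kappa$ be a large integer. For each $i$, choose numbers $\alpha_{i,1},\dots,\alpha_{i,|E_i|}$ which are reciprocals of primes. We take all these primes distinct, and larger than $\kappa$ and than all the coefficients $|c_e|$ of Step 1.

Let $\mathbf A_i\subset(\mathbf Q/\mathbf Z)^{E_i}$ consist of the $a$ with
$$a_e\in\alpha_{i,\pi(e)}+\kappa^{-1}\mathbf Z\qquad(e\in E_i)$$
for some bijection $\pi:E_i\to\{1,\dots,|E_i|\}$. This set is invariant under all permutations of $E_i$. Every element of $\mathbf A=\prod_{i\in I}\mathbf A_i$ is generic, as one sees by looking at denominators.

Let $\Phi$ be the average of $\Phi^a$ over $a\in\mathbf A$. The set $\mathbf A$ is a union of cosets of $(\kappa^{-1}\mathbf Z/\mathbf Z)^E$. The proportion of the points of such a coset which lie in a convex subset of the unit cube equals its volume up to $O(1/\kappa)$, uniformly in the subset.

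By Step 2, the derivative of $\Phi_y$ therefore differs from $\Lambda_y$ by $O(1/\kappa)$ almost everywhere, uniformly in $y$. This gives (b) for large $\kappa$.

We may assume that $\varepsilon$ is smaller than the constants $c$ of (6.1) at the points of $\mathcal P$. Then $\Phi_y$ is injective for $y>0$ at these points, and hence on every stratum. On the face $\mathbf R^{I'}$, the construction is the one for the index set $I'$. So $(y,\xi)\mapsto(y,\Phi_y(\xi))$ is injective on the whole support.

This map is rational and linear on each cone of the common refinement of the $\Sigma^a$, $a\in\mathbf A$. Let $\Sigma_p$ be the image of this refinement. It is a rational fan, and (a) and (d) hold by construction.

**Step 4. Proof of (c).** The "if" part follows from the last sentence of Step 1.

Conversely, fix $a\in\mathbf A$. Each cone of $\Sigma_p$ lies in the image of some $\sigma(I,\square)\in\Sigma^a$. By Step 1, $\sigma(I,\square)$ is covered by finitely many cones of the refinement, so $\Phi$ is Lipschitz on it.

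Suppose that $(y,w)$ is at bounded distance from the image of $(y',\sum y'_ek_e\delta_e)$, with $k\in\square$. Then $w=\Phi_y(\xi)+O(1)$ for $\xi=\sum y_ek_e\delta_e$, and $Q(y)^{-1}\xi$ is bounded by (6.1). ∎

## §7. Construction of a proper model

We prove Theorem 2.3.

**7.1. The group.** Let $U$ be a small Kummer chart at $p$, and put $r=\dim L$. By (2), we have $\Psi(t)+K_{\mathbf C}=H_{\mathbf C}$ on $U$. So $\Psi(t)\cap K_{\mathbf C}$ is a holomorphic bundle of rank $g-r$. Let $\mathcal A$ be its fibre at $p$, and choose a trivialization $\alpha\mapsto\alpha(t)$ which is the identity at $p$.

Choose a splitting $H_{\mathbf Z}=K_{\mathbf Z}\oplus L_{\mathbf Z}$. Choose holomorphic $b_h(t)\in K_{\mathbf C}$, linear in $h\in H_{\mathbf R}$, with $b_h(t)\equiv h\bmod\Psi(t)$ and $b_h=h$ for $h\in K_{\mathbf R}$.

Put $T=K_{\mathbf C}/K_{\mathbf Z}$ and $G=\mathcal A\times L_{\mathbf Z}$. Over the punctured chart $U^*$ we have $J(H)=(U^*\times T)/G$, where $(\alpha,h)$ acts by translation by
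$$\alpha(t)+b_h(t)+N(z)h.\tag{7.1}$$

The toric variety of $\Sigma_p$ maps to $\mathbf C^I$. Let $P$ be its pullback to $U$. It is normal and Hausdorff, and contains $U^*\times T$ as the part over $U^*$. By Proposition 6.3(a), the action of $G$ extends holomorphically to $P$.

**7.2. Choice of the fan.** By (2) and (6.1), the linear map
$$L^\vee\times\mathcal A\to K_{\mathbf R},\qquad(\xi,\alpha)\mapsto\Lambda_y\xi+\operatorname{Im}\alpha$$
is injective. Both sides have real dimension $2g-r$, so it is bijective. Its inverse is bounded by a constant $C_p$ independent of $y$. Compare it with
$$\Theta_t(\xi,\alpha)=\Phi_y(\xi)+\operatorname{Im}\alpha(t)+\operatorname{Im}b_{Q(y)^{-1}\xi}(t).$$
As $t$ tends to $p$, we have $\alpha(t)\to\alpha$ and $|Q(y)^{-1}|\le C/\min y_i\to0$. Shrink $U$ so that the errors from the last two terms have total Lipschitz constant at most $1/(4C_p)$. This choice of $U$ does not depend on the fan.

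Now choose a finite set $\mathcal P$, meeting every stratum, whose charts cover $D$. Apply Proposition 6.3 with $\varepsilon\le1/(4C_p)$ for all $p\in\mathcal P$. Then, on these charts, $\Theta_t$ is a bi-Lipschitz homeomorphism, uniformly in $t\in U^*$.

**7.3. Properness.** Let $p\in\mathcal P$. To a point $(t,w)\in U^*\times T$ attach the unique $(u,\alpha)\in L\times\mathcal A$ with
$$\operatorname{Im}w=\Theta_t(Q(y)u,\alpha).$$
By (7.1) and Proposition 6.3(a), the group $G$ acts on $(u,\alpha)$ by translations.

Consider a set of points $(t,w)$ with $t$ in a compact subset of $U$. It is relatively compact in $P$ if and only if the points $(y,\operatorname{Im}w)$ lie within bounded distance of a finite union of cones. This is the usual description of compact subsets of a toric variety. By Proposition 6.3(c), the bi-Lipschitz property of $\Theta_t$, and the boundedness of $Q(y)^{-1}$, this holds if and only if $(u,\alpha)$ is bounded.

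Let $O\subset P$ be open and relatively compact. If an element of $G$ moves a point of $O$ into $O$, it does so for a point of the dense open set $U^*\times T$. Such elements therefore form a bounded set. Thus $G$ acts properly. It also acts freely, because it has no nontrivial compact subgroup.

The quotient of a normal complex space by a free proper holomorphic action of a complex Lie group is a normal Hausdorff complex space [Hol63]. Put $X_p=P/G$.

Over a compact subset of $U$, the points with $\alpha=0$ and $u$ in a fundamental box for $L_{\mathbf Z}$ form a relatively compact set, which meets every orbit over $U^*$. By density, $X_p\to U$ is proper.

**7.4. Gluing.** The space $P$ and the orbits of $G$ do not depend on the coordinates or on the choices in 7.1. They are defined near every point $q$ of $D$, and we write $P_q$, $G_q$, $T_q$, $K_q$ for the objects attached to $q$.

Let $q\in U$ have index set $I'\subset I$. We show that $P_p/G_p=P_q/G_q$ as ringed spaces near $q$.

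By Proposition 6.3(d), $P_p$ is a closed subspace of $P_q$, and $P_q\simeq P_p\times(T_q/T_p)$. Since $\Psi+K_{p,\mathbf C}=H_{\mathbf C}$, the connected part of $G_q$ acts transitively and submersively on the second factor. So $G_q\times P_p\to P_q$ is surjective and has local holomorphic sections.

It remains to compare the orbits on $P_p$. Put $N'=\sum_{i\in I\setminus I'}z_iN_i$. This is holomorphic near $q$, and the maps $\Psi$ of the two charts are related by $\Psi^{(p)}=e^{N'}\Psi^{(q)}$.

An element $(\alpha,h)$ of $G_q$ moves a point of $P_p$ into $P_p$ exactly when $\alpha(t)+b_h^{(q)}(t)\in K_{p,\mathbf C}+K_{q,\mathbf Z}$. Changing $h$ by an element of $K_{q,\mathbf Z}$, we may assume that this vector lies in $K_{p,\mathbf C}$. It is congruent to $h$ modulo $\Psi^{(q)}$, hence to $h+N'h$ modulo $\Psi^{(p)}$. So it equals
$$\alpha'(t)+b^{(p)}_h(t)+N'h$$
for some $\alpha'\in\mathcal A$. By (7.1), the element acts as $(\alpha',h)\in G_p$. Reading the computation backwards gives the converse.

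Hence the $X_p$ agree on overlaps. By Proposition 6.3(d), the deck group of each Kummer chart acts on $X_p$. All these identifications extend the identity of $J(H)$, so they are compatible. The quotients by the deck groups glue with $J(H)|_{S'\setminus D}$ to a normal space, Hausdorff and proper over $S'$. This proves Theorem 2.3, and with it Theorem 2.1. ∎

## §8. Case of a one-dimensional base

Let $(S,S^*)=(\Delta,\Delta^*)$. If $N^2=0$, put $W_{-2}=NH_{\mathbf Q}$, $W_{-1}=\operatorname{Ker}N$ and $W_0=H_{\mathbf Q}$.

**Corollary 8.1.** *The family $J(H)$ has a proper model if and only if the monodromy is quasi-unipotent, $N^2=0$, $\Psi$ extends over $0$, and $W$ and $F^0=\Psi_0$ define a mixed Hodge structure with*
$$\operatorname{gr}^W_0\text{ of type }(0,0),\qquad \operatorname{gr}^W_{-1}\text{ of type }(-1,0)+(0,-1),\qquad \operatorname{gr}^W_{-2}\text{ of type }(-1,-1).$$

*Proof.* A curve has no nontrivial modification, and (3) is automatic. Condition (2) says that $\Psi_0+W_{-1,\mathbf C}=H_{\mathbf C}$ and that the map
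$$\operatorname{Im}:\Psi_0\cap W_{-1,\mathbf C}\to\operatorname{gr}^W_{-1,\mathbf R}$$
is injective. Both sides have real dimension $2(g-r)$, so the map is then bijective. This is equivalent to the stated Hodge types. ∎

The criterion is self-dual. Together with Theorem 2.2, it gives the following.

**Corollary 8.2.** *Let $X\to\Delta$ be proper, and smooth with connected Kähler fibres over $\Delta^*$. Then $H^1$ has a limit mixed Hodge structure, and both the Albanese and the Picard families have proper models.*

Over a disc, the map $\Phi_y$ of §6 is linear. So $\Sigma_0$ is the cone over a periodic tiling of $NH_{\mathbf R}$, and our model is given by Mumford's construction. Thus, if a family of complex tori over $\Delta^*$ has any proper model, it has one of Mumford type.

## §9. Case of intermediate Jacobians

Let $D\subset S$ be a simple normal crossing divisor, and let $H$ be a polarized variation of $\mathbf Z$-Hodge structure of weight $-1$ on $S\setminus D$. With $F=F^0$, the family $J(H)$ is the family of intermediate Jacobians.

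We use the following results of [Sch73], [CK82] and [CKS86]. The local monodromies are quasi-unipotent, and the whole filtration $\Psi^\bullet$ extends to each Kummer chart. The monodromy filtration $W$ of $N(y)$, centred at $-1$, is independent of $y>0$. The pair $(W,\Psi_p^\bullet)$ is a mixed Hodge structure polarized by $N(y)$.

**Corollary 9.1.** *The family $J(H)$ has a proper model if and only if (C) holds at a general point of every $D_i$.*

*Proof.* Restrict a proper model to a general disc transversal to $D_i$. Corollary 8.1 gives $N_i^2=0$ and $\operatorname{gr}^W_0=F^0\operatorname{gr}^W_0$, which is (C).

Conversely, assume (C). Then $N_i\Psi^1=0$ at the general point of $D_i$, and by continuity on all of $D_i$. So $N(y)\Psi^1_p=0$ at every $p\in D$.

For $k\ge1$, the operator $N(y)^k$ is injective on the primitive part of $\operatorname{gr}^W_{k-1}$. This part therefore has only types $(a,b)$ with $a,b\le0$. Since $a+b=k-1$, it vanishes for $k>1$, and it has type $(0,0)$ for $k=1$.

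Thus $N(y)^2=0$ for all $y>0$. As the $N_i$ commute, this gives (1). We also get $K=W_{-1}$ and $\Psi_p+K_{\mathbf C}=H_{\mathbf C}$. The mixed Hodge structure gives $\Psi_p\cap K_{\mathbf R}=0$ and $A_p\cap W_{-2}=0$. Since $N(y)h\in W_{-2}$, the inequality (5.1) follows.

For a common choice of sign, each $\pm\langle h,N_ih'\rangle$ is a flat rational symmetric form, positive definite on $H_{\mathbf R}/\operatorname{Ker}N_i$. This proves (3). Write these forms as sums of squares of linear forms. Lemma 6.1 then gives $\sum y_i|N_ih|\le C|N(y)h|$. With (5.1), this proves (2), and Theorem 2.3 applies. ∎

## §10. Examples

**10.1. Intermediate Jacobians with no proper model.** The pencil of quintic threefolds $\sum x_i^5=5\psi\prod x_i$ has $N^3\ne0$ at $\psi=\infty$. So its family of intermediate Jacobians admits no compact fibre there.

The same conclusion holds for the example of [Sai96], 3.5(iv), where $N^2=0$ but $\operatorname{gr}^W_0$ has type $(1,-1)+(-1,1)$. Saito showed that Zucker's extension of this family is not Hausdorff. By Corollary 9.1, no other construction can complete it.

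**10.2. Duality fails over a surface.** Fix $\tau$ with $\operatorname{Im}\tau>0$. Over $(\Delta^*)^2$, consider
$$J=(\mathbf C^\times)^2\big/\bigl\langle(s_1s_2,\,s_1),\ (1,\,e^{2\pi\sqrt{-1}\tau})\bigr\rangle .$$
The lattice has the basis
$$\delta=(1,0),\qquad\lambda=(0,1),\qquad\mu=(0,\tau),\qquad\gamma=(z_1+z_2,\,z_1).$$
We have $N_1\gamma=\delta+\lambda$ and $N_2\gamma=\delta$. At the origin,
$$K=\langle\delta,\lambda,\mu\rangle,\qquad\Psi_0=\langle\gamma,\ \mu-\tau\lambda\rangle,\qquad A_0=\langle\lambda,\mu\rangle_{\mathbf R}.$$
The spaces $K$ and $A_p$ are the same at the other boundary points. The distance from $N(y)\gamma$ to $A_p$ is comparable to $y_1+y_2$, and (1)–(3) follow. So $J$ has a proper model over $\Delta^2$.

The dual family has none. On it, the kernel of $N(y)$ is
$$\{\chi\mid(y_1+y_2)\chi(\delta)+y_1\chi(\lambda)=0\},$$
which is not constant on any two-dimensional cone. On any modification, the inverse image of $\{s_1s_2=0\}$ is connected. It therefore contains two components which meet and whose vectors $(\operatorname{ord}s_1,\operatorname{ord}s_2)$ are not proportional. At their intersection, (2) would force the kernel to be constant on the open cone spanned by these vectors.

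Thus Corollary 2.4 is false for Picard tori. Moreover, by Corollary 8.1, the dual family has a proper model over every arc. So the existence of a proper model cannot be tested on curves.

**10.3. Local models need not give a global one.** Let $B$ be an elliptic curve, and choose a representation $\pi_1(B)\to\mathrm{GL}_2(\mathbf Z)$ with infinite image. Use it to twist the family $(\mathbf C^\times/s^{\mathbf Z})^2$ over $B\times\Delta^*$.

This family has a proper model near each point of $B\times\{0\}$. It has none near the whole of $B\times\{0\}$, because (3) fails along the strict transform of this divisor on every modification.

## §11. Relationship with other works

**11.1.** Extensions of families of intermediate Jacobians were constructed by Zucker [Zuc76], Clemens [Cle83], Saito [Sai96], Green–Griffiths–Kerr [GGK10] and Schnell [Sch12]. The sufficiency of (C) over a disc is due to Saito.

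Kato, Nakayama and Usui [KNU09] use monodromy-stable fans of cones over boxes to obtain Hausdorff log manifolds, which in general have slits. Under (C), they characterize the fans for which these are proper. The fans of §6 are also assembled from cones over boxes. Corollary 9.1 shows that, when (C) fails, no proper complex space can take the place of these log manifolds.

**11.2.** Kajiwara, Kato and Nakayama [KKN08] develop Mumford's construction without a polarization, for log complex tori. That theory starts from a log Hodge structure. Corollary 8.1 shows that, over a disc, the existence of an arbitrary proper model already forces such a structure, after a ramified base change.

In higher dimension their setting does not cover all cases. In 10.2, the weight filtration of $N(y)$ is not constant on any two-dimensional cone, and yet a proper model exists.

**11.3.** Fujiki [Fuj83] asked when the Albanese family of a fibre space can be compactified so that the Albanese map extends meromorphically. He treated total spaces in class $\mathcal C$ with Moishezon fibres, and Campana [Cam85] treated weakly Kähler morphisms. Corollary 2.4 removes every hypothesis on the total space from the compactification of the family of Albanese tori. We make no assertion about the extension of the Albanese map, or of the group law.

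Corollary 8.2 extends the theorem of Steenbrink [Ste76], in degree one, to arbitrary special fibres.

**11.4.** Each fan $\Sigma^a$ in §6 is dual to a shifted periodic hyperplane arrangement, as in de Bruijn's multigrids [dB81] and the shifted matroidal degenerations of [EGS25]. The additional step here is the averaging over shifts, which gives both invariance under monodromy and transversality to $A_p$. The quotient in §7 is a relative, periodic form of the construction of LVMB manifolds ([Bos01], [Bat13]).

## References

[AK00] D. Abramovich and K. Karu, *Weak semistable reduction in characteristic 0*, Invent. Math. 139 (2000).

[Bat13] L. Battisti, *LVMB manifolds and quotients of toric varieties*, Math. Z. 275 (2013).

[Bos01] F. Bosio, *Variétés complexes compactes: une généralisation de la construction de Meersseman et López de Medrano–Verjovsky*, Ann. Inst. Fourier 51 (2001).

[Cam85] F. Campana, *Réduction d'Albanèse d'un morphisme propre et faiblement kählérien, I, II*, Compositio Math. 54 (1985).

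[CK82] E. Cattani and A. Kaplan, *Polarized mixed Hodge structures and the local monodromy of a variation of Hodge structure*, Invent. Math. 67 (1982).

[CKS86] E. Cattani, A. Kaplan and W. Schmid, *Degeneration of Hodge structures*, Ann. of Math. 123 (1986).

[Cle83] H. Clemens, *The Néron model for families of intermediate Jacobians acquiring "algebraic" singularities*, Publ. Math. IHÉS 58 (1983).

[dB81] N. G. de Bruijn, *Algebraic theory of Penrose's non-periodic tilings of the plane*, Indag. Math. 43 (1981).

[EGS25] P. Engel, O. de Gaay Fortman and S. Schreieder, *Combinatorics and Hodge theory of degenerations of abelian varieties: a survey of the Mumford construction*, arXiv:2507.15695.

[Eng26] P. Engel, *Complex structures on $S^6$*, arXiv:2609.38442.

[Fuj83] A. Fujiki, *Relative algebraic reduction and relative Albanese map for a fiber space in $\mathcal C$*, Publ. RIMS 19 (1983).

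[GGK10] M. Green, P. Griffiths and M. Kerr, *Néron models and limits of Abel–Jacobi mappings*, Compositio Math. 146 (2010).

[GR56] H. Grauert and R. Remmert, *Plurisubharmonische Funktionen in komplexen Räumen*, Math. Z. 65 (1956).

[Hol63] H. Holmann, *Komplexe Räume mit komplexen Transformationsgruppen*, Math. Ann. 150 (1963).

[KKMS73] G. Kempf, F. Knudsen, D. Mumford and B. Saint-Donat, *Toroidal embeddings I*, Lecture Notes in Math. 339 (1973).

[KKN08] T. Kajiwara, K. Kato and C. Nakayama, *Logarithmic abelian varieties, Part I: Complex analytic theory*, J. Math. Sci. Univ. Tokyo 15 (2008).

[KNU09] K. Kato, C. Nakayama and S. Usui, *Log intermediate Jacobians*, arXiv:0906.3376.

[Mum72] D. Mumford, *An analytic construction of degenerating abelian varieties over complete rings*, Compositio Math. 24 (1972).

[Sai96] M. Saito, *Admissible normal functions*, J. Algebraic Geom. 5 (1996).

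[Sch73] W. Schmid, *Variation of Hodge structure: the singularities of the period mapping*, Invent. Math. 22 (1973).

[Sch12] C. Schnell, *Complex analytic Néron models for arbitrary families of intermediate Jacobians*, Invent. Math. 188 (2012).

[Siu74] Y.-T. Siu, *Techniques of extension of analytic objects*, Marcel Dekker (1974).

[Ste76] J. Steenbrink, *Limits of Hodge structures*, Invent. Math. 31 (1976).

[Stw89] G. W. Stewart, *On scaled projections and pseudoinverses*, Linear Algebra Appl. 112 (1989).

[Zuc76] S. Zucker, *Generalized intermediate Jacobians and the theorem on normal functions*, Invent. Math. 33 (1976).
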